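\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{questions}[theorem]{Questions}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\ii}{\mathfrak i}
\newcommand{\jj}{\mathfrak j}
\newcommand{\nn}{\mathfrak n}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\act}{\triangleright}
\newcommand{\lr}[1]{\langle #1\rangle}

\begin{document}
\title[Groups of exponent four]{Laws with coefficients and characteristic subgroups in groups of exponent four}
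\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Burnside group, law with coefficients, characteristic subgroup, finite basis, trace identity}

\begin{abstract}
We study subgroups of the free group $G$ of exponent four and countable rank. We show that $G$ has the maximal condition on subgroups invariant under all automorphisms which fix a given finite set. These subgroups need not be normal or closed under substitutions. In particular, $G$ has the maximal condition on characteristic subgroups, and every system of laws with finitely many coefficients is equivalent, in groups of exponent four, to a finite subsystem. This strengthens the recent theorem that all varieties of groups of exponent four are finitely based. The proof uses a trace on the group algebra modulo the relations $(g-1)^3=0$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}

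A group has \emph{exponent four} if it satisfies $x^4=1$. For a free group $F$ put $B(F)=F/F^4$. Let $F_n$ and $F_\infty$ be free on $x_1,\dots,x_n$ and on $x_1,x_2,\dots$, and let $G=B(F_\infty)$. A \emph{law with coefficients} $q_1,\dots,q_m$ is an equation $w(q_1,\dots,q_m,x_1,\dots,x_n)=1$. It holds in a group with $m$ distinguished elements if it is true for all values of the $x_i$.

The group $B(F_n)$ is finite \cite{Sa}, of class at most $3n-1$ \cite{Wr}, whereas $G$ is insoluble \cite{Ra}. Varieties of exponent eight need not be finitely based \cite{Br1,Kl}. The finite basis problem for exponent four, discussed by Quick \cite{Qu}, was recently solved in \cite{Sp}: every variety of exponent four is finitely based. Equivalently, $G$ has the maximal condition on fully invariant subgroups.

Theorems of this kind do not extend formally to laws with coefficients. Anashin \cite{An} obtained positive results for nilpotent and metabelian groups. However, Bryant \cite{Br3} found a finite group whose laws with one coefficient have no finite basis, although every subvariety of the variety generated by a finite group is finitely based. Also, a characteristic subgroup of $F_\infty$ need not be fully invariant \cite{Br2}. This leads to two questions which, as far as we know, have not been answered.

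\begin{questions}
\begin{enumerate}
\item Are the laws with coefficients of a group of exponent four with finitely many distinguished elements finitely based?
\item Does $G$ have the maximal condition on characteristic subgroups?
\end{enumerate}
\end{questions}

We shall answer both affirmatively, see Corollary \ref{cor}, by proving the following.

\begin{theorem}\label{main}
Let $Q$ be a finite subset of $G$. Then $G$ has the maximal condition on subgroups invariant under all automorphisms which fix $Q$ pointwise.
\end{theorem}

The case of fully invariant subgroups is the theorem of \cite{Sp}; we do not assume it. The use of the relations $(g-1)^3=0$ and of trace identities in this subject goes back to the work on the solubility problem, notably \cite{Ra}. Our formulae are modelled on orthogonal $3\times3$ matrices and the cross product.

\begin{convention}
Vector spaces and algebras are over $\FF$, and $[u,v]=uv+vu$. Group commutators are written $(g,k)=gkg^{-1}k^{-1}$, and $\gamma_i$ denotes the lower central series. We put $N=G^2$. The symbol $\sum_{\rm cyc}$ denotes a sum over the cyclic permutations of $a,b,c$.
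\end{convention}

\begin{lemma}\label{y}
For $g,k\in G$, the normal closure of $y=(g^2,k^2)$ is elementary abelian. These elements generate $N'$.
\end{lemma}
\begin{proof}
Collecting $(uv)^4=1$ gives $(u,v)^2\in\gamma_3\lr{u,v}$. Thus $w=(g^2,k)\in\gamma_3G$, and $w^2\in\gamma_3\lr{g^2,k}\subseteq\gamma_4G$. Hence $y\in\gamma_4\lr{g,k}$, and $(y,(y,h))\in\gamma_9\lr{g,k,h}=1$ by \cite{Wr}. Also $y=(g^2k^2)^2$, so $y^2=1$. The last assertion is clear.
\end{proof}

\section{Small functors on free groups}

A \emph{functor} is a covariant functor $\Phi$ from finitely generated free groups to vector spaces. We put $\Phi(F_\infty)=\bigcup_n\Phi(F_n)$. The functors $P_m(F)=\FF[F]^{\otimes m}$ are projective. An element $f\in\Phi(F_m)$ defines, by substitution, a morphism $P_m\to\Phi$, written $f(u_1,\dots,u_m)$. Finite generation and finite presentation refer to the $P_m$. Both properties are preserved by extensions and tensor products.

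Let $\cM$ be the monoid of endomorphisms of $F_\infty$ which are injective on $F_\infty/F_\infty^2$. We call $\Phi$ \emph{Noetherian} if $\Phi(F_\infty)$ has the maximal condition on $\cM$-invariant subspaces. In that case all its subfunctors are finitely generated. The \emph{shift} of $\Phi$ is $\Sigma\Phi(F)=\Phi(F*\lr x)$.

Put $A=F/F^2$. Let $\Delta$ be the augmentation ideal of $\FF[F]$, and let $\jj$ be the kernel of $\FF[F]\to\FF[A]$. Then $\jj^r$ is spanned by the elements
\begin{equation}\label{span}
g(k_1^2+1)\cdots(k_r^2+1).
\end{equation}
The left $\FF[A]$-module $\Omega=\Delta/\jj\Delta$ is free on the classes $e_i$ of $x_i+1$. The Magnus embedding identifies $F^2/(F^2)^2$ with a subfunctor of $\Omega$. Put $W_{p,q}=\FF[A]^{\otimes p}\otimes\Omega^{\otimes q}$.

The next proof follows the method of Cohen \cite{Co} and of Sam and Snowden \cite{SS}.

\begin{lemma}\label{higman}
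The functors $W_{p,q}$ are Noetherian.
\end{lemma}
\begin{proof}
A standard basis element of $W_{p,q}(F_n)$ consists of $p+q$ elements of $A$ and $q$ indices $i_1,\dots,i_q$. Regard it as a word of length $n$ in the alphabet $\FF^{p+q}$, with $q$ numbered marks. Order these elements lexicographically, first by $(i_1,\dots,i_q)$ and then by the word. The leading term of a vector is its least term.

Let $\pi\colon\{1,\dots,n'\}\to\{1,\dots,n\}$ be onto, with $\min\pi^{-1}(i)$ increasing in $i$. The substitution $x_i\mapsto\prod_{\pi(j)=i}x_j$, with factors in increasing order, extends to an element of $\cM$. It sends a marked word $w$ to $w\circ\pi$, marked at the minima of the corresponding fibres, plus terms with later marks. The resulting map on marked words is strictly increasing, so it takes leading terms to leading terms.

Label each position by its letter, by its marks, and by whether it is the first occurrence of that letter. By Higman's lemma \cite{Hi}, an infinite sequence of marked words contains $w$ and a later $w'$, with the same set of letters, such that $w$ is a labelled subsequence of $w'$. Put each unmatched position of $w'$ in the fibre of the first occurrence of its letter. This gives a map $\pi$ taking $w$ to $w'$.

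Given a strictly ascending chain $\Psi_i$, choose for each $i$ a rank $n$ and a leading term of $\Psi_{i+1}\cap W_{p,q}(F_n)$ which is not one of $\Psi_i\cap W_{p,q}(F_n)$. This sequence contradicts the previous paragraph.
\end{proof}

\begin{definition}
An element $f\in\Phi(F_m)$ is \emph{small} if, for some $r$, it vanishes whenever an argument lies in $\jj^r$. A functor is \emph{small} if it is generated by finitely many small elements.
\end{definition}

\begin{lemma}\label{small}
\begin{enumerate}
\item The small elements form a subfunctor. If all elements of $\Phi'\subseteq\Phi$ and of $\Phi/\Phi'$ are small, then so are all elements of $\Phi$.
\item A small functor has a finite filtration whose factors are subquotients of functors $W_{p,q}$. It is finitely presented, and its subfunctors are small.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $f$ be small and let $w_1,\dots,w_m$ be words. Substitute \eqref{span} for one variable of the element $f(w_1,\dots,w_m)$, and expand using $k_i^{\pm2}=1+(k_i^{\pm2}+1)$. Only terms involving all $r$ indices survive. Each has an argument in $\jj^{\lceil r/m\rceil}$, so the result is zero for large $r$. For the second assertion, substitute \eqref{span} in an element of $\Phi$, with new generators $g,k_i$ and large $r$. The result lies in $\Phi'$; now use its smallness in $g$.

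(2) A small functor is a quotient of a finite sum of functors $(P_1/\jj^r)^{\otimes m}$. These are finitely presented, and $\jj^i/\jj^{i+1}$ is a quotient of $\FF[A]\otimes(F^2/(F^2)^2)^{\otimes i}$. Apply Lemma \ref{higman} and (1).
\end{proof}

\begin{proposition}\label{fp}
If $\Phi$ is finitely presented and $\Phi/\Phi'$ is small, then $\Phi'$ is finitely presented.
\end{proposition}
\begin{proof}
We first treat $\jj\subseteq P_1$. Let $\tilde\jj$ be the $\FF[F]$-bimodule with generators $s(g)$, $g\in F$, and relations
\[
s(g)u(k^2+1)=(g^2+1)us(k),\qquad s(gk^2)=s(g)+gs(k)gk^2+g^2s(k).
\]
It is a finitely presented functor and maps onto $\jj$ by $s(g)\mapsto g^2+1$. Let $\Psi$ be the kernel. The first relation gives $\Psi\jj=0$ and $\jj\tilde\jj=\tilde\jj\jj$. Since $F^2$ is free, $\jj$ is a free right module, so the map splits and $\Psi$ embeds in $\tilde\jj/\tilde\jj\jj$. In this quotient $s(gk^2)+s(g)$ depends on $g$ only modulo $F^2$, so the generator $us(g)v$ is small. Hence $\Psi$ is finitely generated and $\jj$ is finitely presented.

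Consequently $\jj^r=\jj\otimes_{\FF[F]}\cdots\otimes_{\FF[F]}\jj$ is finitely presented. So is the kernel of $P_m\to(P_1/\jj^r)^{\otimes m}$, which is filtered by tensor products of $P_1$, $\jj^r$ and $P_1/\jj^r$.

Write $\Phi/\Phi'=P/P'$, where $P$ is a finite sum of functors $P_m$. Then $P'$ contains a sum of such kernels with small quotient, so $P'$ is finitely presented. The fibre product of $\Phi$ and $P$ over $\Phi/\Phi'$ is therefore finitely presented. It is isomorphic to $\Phi'\oplus P$.
\end{proof}

\section{The algebra $R$ and some identities}

Let $R(F)$ be the quotient of $\FF[F]$ by all relations $(g+1)^3=0$, and put $R=R(F_\infty)$. An elementary abelian normal section of $B(F)$ is an $R(F)$-module by conjugation, as one sees by expanding $(gv)^4=1$. Conjugation actions are denoted by $\act$.

\begin{notation}
Let $\varepsilon$ be the augmentation of $R$ and $*$ the involution with $g^*=g^{-1}$. For $g\in G$ put $X_g=g+1$ and $\zeta_g=g+g^{-1}=g^2+1$; we omit the index when possible. Put
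\[
\Lambda=\{u+u^*\mid u\in R\},\qquad L=[\Lambda,\Lambda]\subseteq\Lambda,\qquad J=\Lambda R=R\Lambda.
\]
Let $s(a,b,c)$ be the sum of the six products of $a,b,c$, and let $\theta(a,b,c)=abc+acb+cab$.
\end{notation}

\begin{lemma}\label{ident}
Conjugation makes $R$ an $R$-module, with $a\act u=[a,u]$ for $a\in\Lambda$. Put $t_g(a)=Xa\zeta$. Then $t_g(\Lambda)\subseteq\Lambda$, and for $u\in R$ and $a,b,c,d\in\Lambda$ one has
\begin{gather}
\zeta uX=Xu\zeta,\qquad\zeta u\zeta=0,\label{sand}\\
gag=a+[g^{-1},a],\quad\text{that is,}\quad XaX=[\zeta,a],\label{gag}\\
gag^{-1}=g^{-1}a+ag+a+t_g(a),\qquad t_g(a)b=a\,t_g(b),\label{conj}\\
s(a,b,c)=0,\quad\text{that is,}\quad bac+cab=[a,[b,c]],\label{S}\\
\theta(a,b,c)d+c\,\theta(a,b,d)=[[a,b],[c,d]].\label{T}
\end{gather}
Moreover, $J^5\subseteq LR$.
\end{lemma}
\begin{proof}
For $x,u\in G$, the relation $g^2=1+g+g^{-1}$ with $g=xu$ gives
\begin{equation}\label{xux}
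xux=u^{-1}+x+u^{-1}x^{-1}u^{-1}.
\end{equation}
Summing over $x=1,g,g^2,g^3$ gives $\sum_ig^iug^i=0$. Let $\lambda,\rho$ be left and right multiplication by $X$, so that $\lambda^3=\rho^3=0$. We have shown that $0=(\lambda+\rho+\lambda\rho)^3=\lambda^2\rho+\lambda\rho^2$. This gives \eqref{sand}, and also $(\lambda+\rho)^3=0$, which proves the first assertion.

By linearity we may take $a,b,c,d$ of the form $\zeta_k$. Then $1+a\in G$ and $aRa=0$. The relation $g^2=1+g+g^{-1}$, applied to $g(1+a)$, gives \eqref{gag}. Adding $ga\zeta$ gives the first part of \eqref{conj}, and hence $t_g(a)\in\Lambda$. The second part follows from $[\zeta,a]bX=XaXbX=Xa[\zeta,b]$.

The relation $X^3=0$ for $g=(1+a)(1+b)(1+c)$ is \eqref{S}. For $g=(1+a)(1+b)(1+c)(1+d)$ it says that
\begin{align*}
w={}&abcd+adcb+badc+bdca+cadb+cbad\\
&+cbda+cdba+dacb+dbac+dbca+dcab
\end{align*}
is zero. The sum of the two sides of \eqref{T} is
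\[
abdc+acbd+bacd+badc+cadb+cdba+dcab+dcba,
\]
which equals $w+b\,s(a,c,d)+s(a,b,d)c+s([b,c],a,d)=0$.

Finally, \eqref{gag} for $g(1+d)$ and $c$ gives
\[
gdcg=cd+g^{-1}cd+cg^{-1}d+dg^{-1}c+cdg^{-1}.
\]
Work modulo $LR$. Adding $[gc+cg^{-1},d]=0$, we get $gcdg=cd$. Thus $gcd=cdg^{-1}$ for all $g$. Applying this to a product of two group elements gives $cd[R,R]=0$. Since $cd\zeta=[cd,g]$, it follows that $\Lambda^5=0$.
\end{proof}

\begin{lemma}\label{lin}
The multilinear map defined by $f\in R(F_m)$ factors through $R^m$. If $g\in G$ and the other arguments are fixed, then $f(\dots,ga,\dots)=\sum_iu_iav_i$ for $a\in\Lambda$, where $u_i,v_i$ do not depend on $a$.
\end{lemma}
\begin{proof}
By \eqref{xux} and \eqref{sand}, the algebra $R(F*\lr x)$ is spanned by $u$, $uX_xv$, $u\zeta_xv$ and $uX_xv\zeta_xw$, where $u,v,w\in F$. Each of these extends to a linear function of $x\in R$. Indeed, constants are multiplied by $\varepsilon(x)$, and $X_xv\zeta_x=x\act v+xvx+v\zeta_x$, where $xvx$ is given by \eqref{xux}. For the second assertion take $a=\zeta_k$ and expand $f(\dots,g(1+a),\dots)$ using $aRa=0$.
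\end{proof}

For $a,b,c,d\in\Lambda$ put
\[
\kappa(a,b,c,d)=\theta(a,b,[c,d])+[\theta(a,b,c),d]\in LR.
\]
Let $Z$ be the span of all products of two such elements.

\begin{lemma}\label{Z}
The elements of $Z$ are central and fixed by $*$. In particular $Z\Lambda\subseteq\Lambda$.
\end{lemma}
\begin{proof}
By \eqref{S}, $\theta(a,b,c)^*=\theta(b,a,c)=\theta(a,b,c)$, so $\kappa^*=\kappa$. Put $p=[a,b]$ and $q=[c,d]$, and let $e\in\Lambda$. Moving $\theta$ to the right by \eqref{T} gives
\[
\kappa e=[p,[q,e]]+[p,q]e+c[p,[d,e]]+d[p,[c,e]].
\]
Hence $[\kappa,e]=\kappa e+(\kappa e)^*=s(c,d,e)\act p=0$.

Put $\delta(g)=[\kappa,g]$. Since $\kappa$ commutes with $\zeta_g$ and with $ge+eg^{-1}$, the element $\delta(g)$ commutes with $\Lambda$. So does $\delta(gk^2)=\delta(g)(1+\zeta_k)$. Therefore $\delta(g)L=L\delta(g)=0$, and $[\kappa\kappa',g]=0$.
\end{proof}

\section{Traces on quotients of $R$}

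In this section we adjoin a trace to suitable quotients of $R$. A \emph{T-ideal} is an ideal invariant under $*$ and under all endomorphisms of $F_\infty$. A proper T-ideal $\ii$ is \emph{admissible} if $\Lambda$ has zero left and right annihilators in $R/\ii$.

If a T-ideal $\ii$ contains no power of $J$, then its \emph{saturation}
\[
\{u\mid J^juJ^j\subseteq\ii\text{ for some }j\}
\]
is admissible. This holds because the condition for a given $j$ can be tested on elements $\zeta_k$ with $k$ ranging over distinct new generators. The ideal $J$ is not nilpotent, since otherwise $N$ would be nilpotent by Lemma \ref{y}, contrary to \cite{Ra}. So the saturation $\nn$ of $0$ is admissible.

Fix an admissible $\ii$, put $\bar R=R/\ii$, and keep the notation $\Lambda,L,J,Z$ for the images. Embed $\bar R$, by left multiplication, in the endomorphism ring of the right module $J$. By Lemma \ref{ident}, $L$ has zero annihilators in that ring.

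\begin{lemma}\label{trace}
The maps $t_g$ extend to commuting bimodule endomorphisms of $J$. Let $C$ be the unital algebra which they generate, and put $E=C\bar R$. Then $*$, the action $\act$ on $\Lambda$, and the function $\tr g=t_g+1$ extend $C$-linearly to $E$. For $u,v\in E$ and $c\in\Lambda$,
\begin{gather}
\tr1=1,\qquad\tr(uv)=\tr(vu),\qquad\tr u^*=\tr u,\label{tr}\\
u\act c=u^*c+cu+\tr(u)c.\label{act}
\end{gather}
\end{lemma}
\begin{proof}
Put $t_g(\sum c_iu_i)=\sum t_g(c_i)u_i$. By \eqref{conj}, left multiplication by $d\in\Lambda$ turns this into $t_g(d)\sum c_iu_i$. So the map is well defined and commutes with $\Lambda$. The last paragraph of the proof of Lemma \ref{Z} gives $[t_g,k]L=0$ for $k\in G$, so $t_g$ is a bimodule endomorphism. Two such endomorphisms commute on $J^2$, hence on $J$. Also $t_{kgk^{-1}}=kt_gk^{-1}=t_g=t_{g^{-1}}$, and $t_g$ commutes with $*$.

Thus the three operations are defined on the group algebra $C[G]$ and satisfy \eqref{tr} and \eqref{act}. Suppose $u\in C[G]$ acts as zero on $J$. Applying $*$ gives $Ju^*=0$, so $u^*$ acts as zero too. Hence $u\act c=\tr(u)c$. Applying this to $du$, with $d=v+v^*$, gives $\tr(u)[d,c]=\mu(d)c$, where $\mu(d)=\tr(du)$. In particular $\mu(d)c=\mu(c)d$, and so
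\[
\mu(d)ce=d\mu(c)e=d\mu(e)c=\mu(d)ec.
\]
It follows that $\mu=0$, $\tr u=0$ and $u\act\Lambda=0$.
\end{proof}

For $a=u+u^*$ and $b=v+v^*$ put $K(a,b)=\tr(ub)=\tr(av)$. This is a well defined, symmetric, $G$-invariant, $C$-bilinear form on $\Lambda$. By \eqref{tr}, $\tr a=\tr(ab)=0$, and
\[
D(a,b,c)=\tr(abc)=K([a,b],c)
\]
is symmetric. By \eqref{act}, $K(a,b)c=u\act[b,c]+bu^*c+cub$. Add the same formula with $b,c$ interchanged and use \eqref{S}, to obtain
\begin{equation}\label{cross}
[a,[b,c]]=K(a,b)c+K(a,c)b.
\end{equation}
Applying this to $\sum_{\rm cyc}[a,[[b,c],e]]=s(a,b,c)\act e=0$ gives
\begin{equation}\label{dual}
D(a,b,c)e=\textstyle\sum_{\rm cyc}K(a,e)[b,c].
\end{equation}
For $a,w\in\Lambda$ put $r(a,w)=aw+K(a,w)$. Then
\[
r(a,w)\act e=K(a,e)w,\qquad r(a,w)^*=r(w,a),\qquad\tr r(a,w)=K(a,w).
\]

\begin{lemma}\label{cancel}
In $E$ one has $\kappa(a,b,c,d)=D(a,b,[c,d])$, and these elements generate an ideal of $\bar R$ containing $J^{20}$. For $u\in E$ the following hold.
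\begin{enumerate}
\item If $Zu=0$, or $D(a,b,c)u=0$ for all $a,b,c$, or $t_gu=0$ for all $g$, then $u=0$.
\item If $u\act L=0$, then $u=0$.
\item If $\tr(uL)=0$, then $u+u^*=0$.
\item $D(a,b,c)u=\sum_{\rm cyc}r(a,u\act[b,c])$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\psi(a,b,c)=\theta(a,b,c)+K(a,b)c+D(a,b,c)$. It is symmetric by \eqref{S} and \eqref{cross}. By \eqref{T} and \eqref{cross}, $\psi(a,b,c)d=c\psi(a,b,d)$, so this expression is symmetric in all four letters. Hence $\psi(a,b,c)[d,e]=0$, and $\psi=0$. The formula for $\kappa$ follows.

Let $p_i\in L$. Modulo the ideal generated by the $\kappa$ we now have $[p_1,[p_2,p_3]]=0$ and $\theta(p_1,p_2,p_3)=0$. So $p_1p_2[p_3,p_4]=\theta(p_1,p_2,[p_3,p_4])=0$, and $p_1p_2p_3p_4=[p_1,p_3]p_2p_4=0$. Thus this ideal contains $J^{20}$. Part (1) follows, since $t_g=D(a,b,c)$ when $g=(1+a)(1+b)(1+c)$ is a product of three squares.

(2) Let $v$ lie in the ideal $\{v\mid v\act\Lambda=0\}$. By \eqref{act} and \eqref{S},
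\[
\tr(v)D(a,b,c)=\textstyle\sum_{\rm cyc}\tr((v\act a)bc)=0.
\]
So $\tr v=0$ and $v^*c=cv$. The same holds for $dv$ and $dev$. This gives $dvc=cdv$ and $cdev=evdc=dcev$, whence $v=0$. If $u\act L=0$, then $u\Lambda$ lies in this ideal, so $u=0$.

(3) The element $b=u+u^*\in\Lambda$ satisfies $K(b,L)=0$. By \eqref{dual} and (1), $K(b,\Lambda)=0$. Then $b\act L=0$ by \eqref{cross}, so $b=0$.

Part (4) follows from \eqref{dual} and (2).
\end{proof}

\begin{corollary}\label{power}
In $R$, each ideal $Z^jR$ contains a power of $J$. Hence $\nn$ consists of the elements annihilated by a power of $Z$.
\end{corollary}
\begin{proof}
If the T-ideal generated by the $\kappa$ contained no power of $J$, its saturation would contradict Lemma \ref{cancel}. The square of this ideal is $ZR$.
\end{proof}

\begin{proposition}\label{axioms}
Let $g\in G$, and write $X,\zeta,t$ for $X_g,\zeta_g,t_g$. For every $u\in E$,
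\begin{align}
\tr(Xu)X&=[\zeta,u+u^*]+t(u^*+\tr u),\label{A1}\\
Xu\zeta&=t(u^*+\tr u),\label{A2}\\
XuX&=\tr(\zeta u)+\tr(u)\zeta+[\zeta,u^*]+t(u+u^*).\label{A3}
\end{align}
\end{proposition}
\begin{proof}
By Lemma \ref{cancel}(1),(4), it suffices to take $u=r(a,w)$.

We have $tXc=X\zeta cX=0$ for $c\in\Lambda$. So $tX=0$, which is \eqref{A1} for $u=1$. Apply this to $g(1+a)(1+b)$, where $a,b$ have the form $\zeta_k$. Terms with a repeated letter vanish, as $\tr(va)a=0$ by \eqref{act} and \eqref{sand}. The terms containing both letters give
\[
\tr(Xab)X+g\bigl(K(\zeta,a)b+K(\zeta,b)a\bigr)+tab=0.
\]
The middle term is $g[\zeta,[a,b]]=[\zeta,[a,b]]+t[a,b]$. This proves \eqref{A1} for $u=ab$, and hence in general.

We check the other identities by acting on $e\in\Lambda$. For $u=r(a,w)$, \eqref{A1} and \eqref{cross} give
\[
(Xu\zeta)\act e=\tr(X[a,e])\,X\act w=t[[a,e],w]=t(u^*+\tr u)\act e.
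\]
Next, $(XuX)\act e=K(a,X\act e)\,X\act w=\tr(Xr(a,e))\,X\act w$. By \eqref{A1} this is
\[
[[\zeta,[a,e]],w]+t\bigl(K(e,w)a+K(a,e)w\bigr).
\]
The right side of \eqref{A3} sends $e$ to the same multiple of $t$, plus
\[
K(a,[\zeta,w])e+K(e,[\zeta,w])a+[\zeta,K(a,w)e+K(e,w)a].
\]
By \eqref{cross} this is $[[\zeta,w],[a,e]]+[\zeta,[w,[a,e]]]$, and the Jacobi identity finishes the proof.
\end{proof}

\section{The universal trace algebra $\cE$}

In this section we show that the identities found so far define $E$.

Let $\cE(F)$ be the universal $R(F)$-algebra generated by central elements $\tr g$, $g\in F$, on which $*$ and $\tr$ extend linearly over the subalgebra $C(F)$ that they generate, and in which \eqref{tr} and \eqref{A1}--\eqref{A3} hold with $t=\tr X$. In $\cE$ we put
\[
\Lambda=\{u+u^*\},\qquad S=C+\Lambda,\qquad\varphi(u,v)=\tr(uv)+\tr(u)\tr(v),
\]
and we define $u\act m$ for all $u,m$ by the formula \eqref{act}.

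\begin{lemma}\label{Efp}
The functor $\cE$ is spanned by the elements $\tr(g)k$, and it is finitely presented.
\end{lemma}
\begin{proof}
By \eqref{A2}, a product of two traces is a sum of terms with at most one trace. This gives the first assertion.

The algebra $\cE$ is the quotient of the tensor algebra $T$ on $V=P_1\oplus P_1$ by an ideal generated by a finitely generated subfunctor $\Psi$. Here we include $f^*$ and $\tr(fg)$ along with each relator $f$. Put $P=\FF\oplus V\oplus V^{\otimes2}$. By projectivity, $V^{\otimes3}\to\cE$ lifts to a morphism $\mu\colon V^{\otimes3}\to P$. Concatenation and $\mu$ make $P$ a cyclic left $T$-module mapping onto $\cE$.

Enlarge $\Psi$ by the elements $\xi+\mu(\xi)$. Then $T=P+\Psi T$, so the submodule $T\Psi P=P\Psi P$ of $P$ is a finitely generated functor. The quotient of $P$ by it is a cyclic $\cE$-module whose generator maps to $1\in\cE$. Hence this quotient is $\cE$.
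\end{proof}

Call $u\in\cE(F_\infty)$ \emph{null} if it maps to zero in $E$. This means that $u\zeta_k=0$ in $\bar R$ for a new generator $k$. So substitutions preserve null elements.

\begin{theorem}\label{exact}
For every $n$ and every $u\in\cE(F_n)$ the following hold.
\begin{enumerate}
\item[$(a_n)$] If $u+u^*$ is null, then $u\in S(F_n)$.
\item[$(b_n)$] If $u$ is null, then $u=0$.
\end{enumerate}
\end{theorem}

Both statements are clear for $n=0$. For the inductive step put $x=x_n$ and $\cA=\cE(F_{n-1})$, and let $X,\zeta,t$ refer to $x$. Let $\cA\lr y$ be the span of all $uyv$ and $\tr(yu)v$ with $u,v\in\cA$.

From \eqref{A1} with $u=1$ we get $tX=0$ and $t^2=0$. Multiplying \eqref{A1} by $X$, or replacing $u$ by $Xu$ in it, gives $\tr(Xu)\zeta=\tr(\zeta u)X=t(u+u^*)$. These formulae, \eqref{A1}--\eqref{A3}, and their traces show that
\begin{equation}\label{layers}
\cE(F_n)=\cA+\cA\lr X+I,\qquad I=\cA\lr\zeta+t\cA,
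\end{equation}
where $I$ is an ideal closed under $*$ and $\tr$, and $\cA\lr X^2\subseteq I$.

We shall use three substitutions. The substitution $x\mapsto1$ kills $X,\zeta,t$. The substitution $x\mapsto k^2$ sends $X$ to $\zeta_k$ and kills $I$. The substitution $x\mapsto k^2l^2$ sends $\zeta$ to $[\zeta_k,\zeta_l]$ and kills $t$.

\begin{lemma}\label{forms}
Assume $(a_j)$ for $j<n$. Then $C(F_n)$ has no nonzero null element. Moreover, let $\lr{\ ,\ }$ be a $C(F_n)$-bilinear map from $\cE(F_n)$ to a $C(F_n)$-module such that, for $g\in F_n$,
\begin{gather}
\lr{1,u}=\lr{g,g}=\lr{g,g^{-1}}=0,\qquad\lr{u,v}=\lr{v,u}=\lr{u^*,v^*},\label{P1}\\
\lr{uv,w}+\lr{u,vw}=\tr(u)\lr{v,w}+\tr(w)\lr{u,v},\label{P2}\\
\varphi(u,v)\lr{u',v'}=\varphi(u',v')\lr{u,v}.\label{P3}
\end{gather}
If $\sum\varphi(u_i,v_i)$ is null, then $\sum\lr{u_i,v_i}=0$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being clear. The form $\varphi$ satisfies \eqref{P1}--\eqref{P3}. Replacing $\lr{u,v}$ by the pair $(\lr{u,v},\varphi(u,v))$, we may therefore speak of the image in $C$ of a sum of values.

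By \eqref{P2}, the values are spanned by $\lr{\cE(F_n),\cA}$ and $\lr{X,\cE(F_n)}$. Let $y\in\{X,\zeta\}$ and $v,w\in\cA$. Since $\lr{y,X}=0$,
\[
\lr{X,vyw}=\lr{Xvy,w}+t\lr{vy,w}+\tr(w)\bigl(\lr{v,yX}+t\lr{v,y}\bigr).
\]
By \eqref{layers}, the space $\lr{\cE(F_n),\cA}$ thus contains all values. Two applications of \eqref{P2} express $\lr{vyv',w}$ through $\lr{y,\cA}$ and $\tr(y\cA)\lr{\cA,\cA}$. By \eqref{P3}, the latter space lies in $\lr{y,\cA}+t\lr{\cA,\cA}$. So every sum of values has the form
\[
\pi_0+\lr{X,w}+\lr{\zeta,w'}+t\pi_1,\qquad\pi_0,\pi_1\in\lr{\cA,\cA},\quad w,w'\in\cA.
\]

Suppose its image is null. The first substitution and induction give $\pi_0=0$. The second, with Lemma \ref{cancel}(3) and $(a_{n-1})$, gives $w\in v+v^*+C$ for some $v\in\cA$. Then $\lr{X,w}=\lr{\zeta,v}$, so we may take $w=0$. The third gives $w'\in S$, and so $\lr{\zeta,w'}=0$. Finally $\pi_1=0$, by Lemma \ref{cancel}(1) and induction.

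By \eqref{layers}, an element of $C(F_n)$ has the form $c_0+\tr(Xw)+\tr(\zeta w')+tc_1$. The same argument applies to it.
\end{proof}

Let $a$ be the image of $X$ in $\cE(F_n)/I$, and let $\cB=\cA\lr a$. Then $\cE(F_n)/I=\cA\oplus\cB$, with $\cB^2=0$, $a^*=a$ and $\tr a=0$. The substitution $x\mapsto x^2$ induces a map $f\mapsto f(\zeta)$ from $\cB$ onto $\cA\lr\zeta$.

\begin{lemma}\label{rho}
Assume $(a_j)$ and $(b_j)$ for $j<n$. For each $f\in\cB$ there is $\rho(f)\in\cA$ with $f+f^*=\rho(f)\act a$. If $\rho(f)=0$, then $f\in S+C(F_{n-1})a$.
\end{lemma}
\begin{proof}
For any element $m$ and any group element $g$, \eqref{A2} and \eqref{A3} give
\begin{gather}
\begin{aligned}
e_g(m)&:=gmg+m+[g^{-1},m]\\
&=\tr(\zeta_gm)+\tr(m)\zeta_g+[\zeta_g,m+m^*]+t_g(m+m^*)\in S,
\end{aligned}\label{e}\\
gmg^{-1}=g\act m+e_g(m)+t_g(m+m^*+\tr m).\notag
\end{gather}
Hence $(gk)\act m=g\act(k\act m)$ holds modulo $S$ for all $m$. It holds exactly if $m=m^*$ and $\tr m=0$, and in that case $e_g(m)=0$. Put
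\[
h_{u,v}(m)=u^*mv+m\bigl([u,v]+\tr(v)u+\tr(u)v\bigr).
\]
Expanding the last equality and extending it bilinearly, we obtain
\begin{equation}\label{h}
h_{u,v}(a)+h_{u,v}(a)^*=\varphi(u,v)a,\qquad h_{u,v}(m+m^*)\in\varphi(u,v)m+S.
\end{equation}

The $\cB$-component of \eqref{A2} for the group element $kx$ shows that $\tr(ka)(u^*+\tr u)\in\cA a\cA$. So $\cB=\cA a\cA+\tr(a\cA)$. Put $\cB_0=\cA a+a\cA+\tr(a\cA)$, and write $\equiv$ for congruence modulo $\cB_0$. For $u,v\in\cA$ let $\lr{u,v}$ be the class of $u^*av\equiv h_{u,v}(a)$. We verify \eqref{P1}--\eqref{P3}.

By \eqref{h}, the form is symmetric and $S\cap\cB\subseteq\cB_0$. The vanishing conditions follow from the formulae for $gag$ and $gag^{-1}$. Taking $m=h_{u',v'}(a)$ in \eqref{h} gives \eqref{P3}.

Invariance under $*$ amounts to $uav\equiv vau$. Let $g,k\in F_{n-1}$. Expanding $g\cdot k(ag)k=(gk)a(gk)\equiv0$ by \eqref{e} gives
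\[
g^{-1}ak^{-1}+k^{-1}ag^{-1}\equiv X_ge_k(ag)=X_g\bigl(\tr(bag)+\tr(ag)b+[b,w]+t_kw\bigr),
\]
where $b=\zeta_k$ and $w=ag+g^{-1}a$. By \eqref{A1}, the first two terms on the right are $[\zeta_g,[b,a]]+t_gab$ and $t_gab$, which lie in $\cB_0$. Also $X_gw=a\zeta_g$. Thus only $X_gbw\equiv gbag+bag$ remains. Since $g+gb=gk^2$ is a group element, $(g+gb)a(g+gb)\equiv0$. Hence $gbag\equiv gagb\equiv g^{-1}ab=(bag)^*\equiv bag$. This proves \eqref{P1}.

Let $\delta(u,v,w)$ be the sum of the two sides of \eqref{P2}. Multiplying the first formula of \eqref{h} by $w$ on the right gives $\delta(u,v,w)=\delta(v,u,w)$. By \eqref{P1}, $\delta(u,v,w)=\delta(w^*,v^*,u^*)$, so $\delta$ is symmetric. Its cyclic sum is zero by the symmetry of the form. Hence $\delta=3\delta=0$.

Now write $f\in\sum h_{u_i,v_i}(a)+aw+S$, and put $\rho(f)=\sum\varphi(u_i,v_i)+w+\tr w$. Then $f+f^*=\rho(f)\act a$. If $\rho(f)=0$, taking traces gives $\sum\varphi(u_i,v_i)=0$. By Lemma \ref{forms}, $f\in\cB_0$, so $f\in aw'+S$ for some $w'\in\cA$. Then $(w'+\tr w')\act a=0$. By the second substitution and Lemma \ref{cancel}(2), $w'+\tr w'$ is null, hence zero.
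\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $u+u^*$ be null. By the first substitution and $(a_{n-1})$, we may assume $u\in\cA\lr X+I$. Let $f\in\cB$ be its class. The second substitution, Lemma \ref{cancel}(2) and $(b_{n-1})$ give $\rho(f)=0$. By Lemma \ref{rho}, after changing $u$ modulo $S$ we have
\begin{equation}\label{reduced}
u=cX+f_1(\zeta)+tu_1,\qquad u+u^*=(c+\rho(f_1))\act\zeta+t(u_1+u_1^*),
\end{equation}
with $c\in C(F_{n-1})$, $f_1\in\cB$ and $u_1\in\cA$.

The third substitution gives $c=\rho(f_1)$. Then $ca=f_1+f_1^*$, so $cX\in S+I$, and we can choose \eqref{reduced} with $c=0$. For this choice $\rho(f_1)=0$. Lemma \ref{rho} now gives $f_1(\zeta)\in S+C\zeta=S$. Finally, $u_1\in S$ by Lemma \ref{cancel}(1) and $(a_{n-1})$. This proves $(a_n)$.

If $u$ is null, then $u=c+v+v^*$ by $(a_n)$. Here $c=\tr u$ is null, so $c=0$ by Lemma \ref{forms}. Then $v\in S$ by $(a_n)$, and $u=0$.
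\end{proof}

\begin{corollary}\label{prime}
The only admissible ideal is $\nn$, and for this ideal $E=\cE(F_\infty)$. Every T-ideal of $R$ not contained in $\nn$ contains a power of $J$.
\end{corollary}
\begin{proof}
Each admissible ideal equals the kernel of $R\to\cE(F_\infty)$. A T-ideal containing no power of $J$ lies in its saturation, which is admissible.
\end{proof}

\begin{corollary}\label{shift}
The functor $\Sigma\cE$ has a finite filtration whose factors are subquotients of $\cE$.
\end{corollary}
\begin{proof}
We have $\cE/S\cong\Lambda$, and $S/C$ is a quotient of $\Lambda$. So it suffices to treat $\Sigma C$ and $\Sigma\Lambda$. We use successive natural maps, each defined on the kernel of the preceding one.

For $\Sigma C$, the proof of Lemma \ref{forms} gives the maps $c_0$, $w+w^*$, $w'+w'^*$ and $c_1$. For $u+u^*\in\Sigma\Lambda$, the proof of Theorem \ref{exact} gives the value at $x=1$, then $\rho(f)$, then $c+\rho(f_1)$, and then $u_1+u_1^*$. These are well defined by the three substitutions and Lemma \ref{cancel}. In both cases the last kernel is zero.
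\end{proof}

\section{The maximal condition for $R$ and its shifts}

From now on $\bar R=R/\nn\subseteq E$.

\begin{proposition}\label{null}
The functor $\nn$ is small, and $Z^j\nn=0$ for some $j$.
\end{proposition}
\begin{proof}
The functor $\cE/\bar R$ is generated by $\tr(x_1)x_2$. This element is small by Corollary \ref{power}, since $CJ\subseteq J$ and $\tr(zu)=z\tr u$ for $z\in Z$. By Lemma \ref{Efp} and Proposition \ref{fp}, $\bar R$ is finitely presented. So $\nn$ is finitely generated, and $Z^j\nn=0$ for some $j$.

Let $f\in\nn$, $z\in Z^j$ and $a\in\Lambda$. Lemmas \ref{lin} and \ref{Z} give
\[
f(\dots,gza,\dots)=zf(\dots,ga,\dots)=0.
\]
Thus $f$ vanishes when an argument lies in $Z^jJ$, which contains a power of $J$.
\end{proof}

We fix this $j$. Let $C^+$ consist of the elements of $C$ which vanish when all generators are sent to $1$. Then $C=\FF\oplus C^+$.

\begin{proposition}\label{just}
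A nonzero $\cM$-invariant subspace $\Psi$ of $C^+$ contains some $Z^iC$. A nonzero $\cM$-invariant subspace $\Psi$ of $\Lambda\subseteq E$ contains some $Z^i\Lambda$.
\end{proposition}
\begin{proof}
We begin with three observations.

First, $ZE$ lies in the subalgebra generated by $\Lambda$, by Lemma \ref{cancel}(4). Multiplying by $Z^j$, we see that $Z^{j+1}R$ lies in the linear span of $N$ in $R$.

Second, a nonzero ideal $\mathfrak a$ of $C$ closed under substitutions contains a power of $Z$. Indeed, $\mathfrak aJ$ contains some $Z^i$ by Corollary \ref{prime}, and $Z^i=\tr Z^i\subseteq\mathfrak a$.

Third, an element of $E$ is zero if it vanishes whenever all its variables are replaced by elements of $N$. Such elements form an ideal, whose intersection with $\bar R$ is a T-ideal. That intersection contains no power of $J$, since $\zeta_{k^2l^2}=[\zeta_k,\zeta_l]$ and no power of $L$ is zero. So it is zero by Corollary \ref{prime}. The ideal therefore annihilates $J$, and is zero.

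Now let $0\ne f\in\Psi$. Write $f=\sum_Tf_T$, where $f_T$ involves only the $x_i$ with $i\in T$ and vanishes when one of them is sent to $1$. Then $f_\emptyset=0$. Choose $T$ maximal with $f_T\ne0$. By Lemma \ref{lin}, applied after multiplication by $\zeta_k$ for a new generator $k$, these elements define multilinear maps on $R$.

Let $u_i\in Z^{j+1}J$ for $i\in T$. By the first observation, $u_i$ is a sum of elements of $x_iN$. Substitutions $x_i\mapsto x_in_i$ with $n_i\in N$ are induced by $\cM$. So the value of $f$ at the $u_i$, with the other variables unchanged, belongs to $\Psi$. Since $\varepsilon(u_i)=0$, this value is $f_T((u_i))$.

The span $\Psi_0\subseteq\Psi$ of these values is closed under all substitutions. By the second assertion of Lemma \ref{lin}, it is a $C$-module, and it equals $Z^{(j+1)|T|}f_T(J,\dots,J)$. It is nonzero by the third observation and Lemma \ref{cancel}(1).

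If $\Psi\subseteq C^+$, apply the second observation to $\Psi_0$. If $\Psi\subseteq\Lambda$, then $E\act\Psi_0\subseteq\Psi_0$, because conjugations are substitutions. Acting by the elements $r(a,w)$ gives $K(\Lambda,\Psi_0)\Lambda\subseteq\Psi_0$. The ideal $K(\Lambda,\Psi_0)$ is nonzero by Lemma \ref{cancel}(3), and the second observation applies to it.
\end{proof}

Let $\cK$ be the class of functors with a finite filtration whose factors are subquotients of $\cE$ or of functors $W_{p,q}$.

\begin{theorem}\label{K}
Every functor in $\cK$ is Noetherian. The class $\cK$ contains $R$ and all small functors, and it is closed under subquotients, extensions and shifts.
\end{theorem}
\begin{proof}
The functor $\cE/Z^i\cE$ is generated by the small element $\tr(x_1)x_2$. It maps onto $C/Z^iC$ and onto $\Lambda/Z^i\Lambda$. By Proposition \ref{just} and Lemmas \ref{higman} and \ref{small}, the functors $C$ and $\Lambda$ are Noetherian. Hence so is $\cE$, and so is every member of $\cK$.

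We have $R\in\cK$ by Proposition \ref{null}. Each $\Sigma W_{p,q}$ is a finite direct sum of functors of the same kind, so closure under shifts follows from Corollary \ref{shift}. The remaining assertions are clear.
\end{proof}

\section{Invariant subgroups of $G$}

In this section we pass from $R$ to the group. Let $Y$ be the kernel of $G\to\bar R^\times$. It is a fully invariant subgroup.

\begin{lemma}\label{big}
Let $H$ be an $\cM$-invariant subgroup of $G$ not contained in $Y$. Then the ideal $\ii$ of $R$ generated by all $h+1$, $h\in H$, contains a power of $J$. Moreover, $H$ contains some $\gamma_cN$.
\end{lemma}
\begin{proof}
The image of $\ii$ in $\bar R$ is nonzero and invariant under $*$ and $\cM$. If all its elements $u$ were fixed by $*$, then $uc=cu$ and $ucd=udc$ for $c,d\in\Lambda$, which forces $u=0$. So this image meets $\Lambda$ nontrivially. Propositions \ref{just} and \ref{null} give $Z^{i+j}\Lambda\subseteq\ii$, and hence $J^r\subseteq\ii$ for some $r$.

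The subgroup $H$ is normal. Thus $J^r\act y\subseteq H$ for every $y$ as in Lemma \ref{y}, and $\gamma_{r+2}N\subseteq H$.
\end{proof}

\begin{lemma}\label{invol}
There are $c,r$ with the following property. If $U$ is the normal closure of an involution in a countable group of exponent four, then $\gamma_cU=1$, and $J^r$ annihilates the abelianization of the central quotient of $U$.
\end{lemma}
\begin{proof}
It suffices to treat the image of a free generator $x$ in $G/M$, where $M$ is the normal closure of $x^2$. Let $X,\zeta,t$ refer to $x$.

For $a\in\Lambda$ and $u\in\bar R$, both $ta=Xa\zeta$ and
\[
\tr(\zeta u)a=[\zeta,u\act a]+u^*\zeta a+a\zeta u
\]
lie in $\bar R\zeta\bar R$. Since $Z\subseteq J$, \eqref{A3} and Proposition \ref{null} give
\[
Z^{j+1}(RXR)^2\subseteq R\zeta R.
\]

Let $V$ be the fully invariant subgroup generated by all $z\act y$, where $z\in Z^{j+1}$ and $y=(g^2,k^2)$. We have $R\zeta R\act y\subseteq M$. By the displayed inclusion, $(V,U)$ is central in $U$.

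The image of $z\act y$ in $\bar R$ is $1+z[\zeta_g,\zeta_k]$, so $V\not\subseteq Y$. Lemma \ref{big} gives the assertion about $J^r$, and shows that $N/V$ is nilpotent. On each elementary abelian lower central factor of $N/V$, the operator $x+1$ has square zero. So $\lr xN/V$ is nilpotent. The intersection of $U$ with the image of $V$ lies in the second centre of $U$. Hence $U$ is nilpotent.
\end{proof}

Let $U(F)$ and $M(F)$ be the normal closures of $x$ and $x^2$ in $B(F*\lr x)$. Then $B(F*\lr x)=U(F)\rtimes B(F)$.

\begin{proposition}\label{U}
The group-valued functor $U$ has a finite series with factors in $\cK$. The functor $M'$ has a finite series whose factors consist of small elements.
\end{proposition}
\begin{proof}
Take the lower central series of $U/M$ and of $M$. Each of these groups is the normal closure of an involution, so Lemma \ref{invol} applies. In each series the first factor is a quotient of $\Sigma R$. For $i\ge2$, the $i$th factor is a quotient of $\Sigma((R/J^r)^{\otimes i})$, by the commutator map. Now use Theorem \ref{K}.
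\end{proof}

A fully invariant subgroup $V$ satisfies $V(F*\lr x)=(V\cap U(F))V(F)$. By induction on the rank, it is determined by its intersections with the groups $U(F)$. So Proposition \ref{U} gives the maximal condition for fully invariant subgroups, which is the theorem of \cite{Sp}.

\begin{lemma}\label{Y}
The group $Y$ has a finite series of fully invariant subgroups whose factors are small functors.
\end{lemma}
\begin{proof}
Choose $r\ge2$ with $J^r\subseteq Z^jR$, and put $H=Y\cap\gamma_rN$. The image of $H$ in $R$ lies in $1+(\nn\cap J^r)$, and $(\nn\cap J^r)^2=0$. By Lemma \ref{y}, $((N',H),H)=1$. Thus $H$ is nilpotent and $Y$ is soluble. So $Y$ has a finite fully invariant series with elementary abelian factors. Each factor $Y_1/Y_2$ is a finitely generated functor, by the preceding paragraph.

Let $v\in Y_1(F_m)$, and put $v'=v(x_1x^2,x_2,\dots,x_m)v^{-1}$. Modulo $M'$, this element is $u\act x^2$ for some $u\in R(F_m)$. Its image in $\bar R$ is $1=1+u\act\zeta_x$. So $u\in\nn$, by Lemma \ref{cancel}(2). Thus $v'$ belongs to the group-valued functor $(\nn\act x^2)M'$. By Propositions \ref{null} and \ref{U}, this functor has a finite series whose factors consist of small elements.

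By Lemma \ref{small}(1), the class of $v'$ in $\Sigma(Y_1/Y_2)$ is small. So the class of $v$ vanishes when its first argument lies in $\jj^s(x^2+1)$, for some $s$. Specializing $x$, we see that it vanishes on $\jj^{s+1}$. The other arguments are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First consider an ascending chain of $\cM$-invariant subgroups of $G$. If it lies in $Y$, it terminates by Lemma \ref{Y}. Otherwise its terms eventually contain some $\gamma_cN$, by Lemma \ref{big}. The factor $G/N$ is small, and $\gamma_iN/\gamma_{i+1}N$ is a quotient of $(F^2/(F^2)^2)^{\otimes i}\subseteq W_{0,i}$. So the chain terminates in this case too.

Now rename the generators so that the group in the theorem is $B(F_\infty*F')$, where $F'$ has finite rank $m$ and $Q\subseteq B(F')$. Let $\cM$ act on $F_\infty$ and fix $F'$. This group has an $\cM$-invariant series with factors $B(F_\infty)$ and $\Sigma^iU(F_\infty)$, $0\le i<m$. By the first paragraph, Proposition \ref{U} and Theorem \ref{K}, each factor has the maximal condition on $\cM$-invariant subgroups. Hence so does the whole group.

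It remains to see that the subgroups in the theorem are $\cM$-invariant. An element of $\cM$ sends $x_1,\dots,x_n$ to elements of some $B(F_{n'})$ which are independent modulo the Frattini subgroup. They extend to $n'$ generators of this finite $2$-group, and thus define an automorphism of it. Extend that automorphism by fixing all other free generators. So each element of $\cM$ agrees, on any given finite set, with an automorphism fixing $Q$.
\end{proof}

\begin{corollary}\label{cor}
\begin{enumerate}
\item Every system of laws with coefficients $q_1,\dots,q_m$ is equivalent, modulo $x^4=1$, to a finite subsystem.
\item The group $G$ has the maximal condition on characteristic subgroups. In particular, it has only countably many of them.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), regard the $q_i$ as free generators. The normal subgroup generated by all values of a system of laws is invariant under the automorphisms fixing $q_1,\dots,q_m$. For (2), take $Q=\emptyset$; every characteristic subgroup is then generated by finitely many orbits.
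\end{proof}

\section{Examples}

Theorem \ref{main} covers subgroups which do not come from laws with coefficients. Write the group as $G=B(\lr q*F_\infty)$, and let $H$ be generated by all $gqg^{-1}$ with $g\notin\lr qN$. It is invariant under the automorphisms fixing $q$. Map $G$ onto the restricted wreath product $C_2\wr(F_\infty/F_\infty^2)$, which has exponent four, sending $q$ to the base generator at the identity. The generators of $H$ go to the other base generators, so $q\notin H$. Hence $H$ is neither normal nor closed under substitutions fixing $q$.

Invariance under permutations of the generators is not enough. Let $H_n$ be generated by all $gqg^{-1}$, where $g$ is a product of at most $n$ of the $x_i$. The same wreath product shows that the chain $H_1\subset H_2\subset\cdots$ is strictly ascending.

Finally, the theorem fails for exponent eight, even for fully invariant subgroups. The laws $(x_1^2\cdots x_n^2)^4=1$, $n\ge1$, are not equivalent to any finite subsystem \cite{Br1,Kl}.

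\end{document}
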